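# Density Elimination for Semilinear Substructural Logics by Adjoining One Element

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that Wang's strong density rule is admissible in the hypersequent calculi **GUL**, **GIUL**, **GMTL** and **GIMTL**. A countermodel to the conclusion of the rule is turned into a countermodel to its premise by adjoining one element to a chain. The larger chain comes from a phase space defined by two replacement rules on monomials. The standard completeness of the involutive uninorm logic **IUL** follows.

**Contents**

1. Introduction
2. Preliminaries
3. Proof of the main theorem: Two computational examples
4. Construction of the phase space
5. The communication property
6. Insertion of one element
7. The proof of the main theorem
8. Final remarks and open problems

References

Appendices

**Notation**

| Symbol | Meaning |
|---|---|
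| $G_0$, $\mathcal D_0(G_0)$ | Premise and conclusion of the strong density rule, Theorem 1.1 |
| $U^*$ | The orthogonal of a set $U$, Lemma 2.6 |
| $M$, $\rightsquigarrow$ | The monoid of monomials and its replacement relation, Construction 4.1 |
| $K_0$, $K$ | Two sets of monomials regarded as lying below $f$, Construction 4.1 |
| $[X]$ | The set $\{X\}^{**}$, Theorem 6.1 |

## 1. Introduction

Completeness with respect to algebras on $[0,1]$, called standard completeness, has been a guiding problem of many-valued logic since Łukasiewicz. Jenei and Montagna [9] solved it for the monoidal t-norm logic **MTL** by embedding every countable **MTL**-chain in a dense one. Esteva, Gispert, Godo and Montagna [4] adapted their construction to the involutive extension **IMTL**.

Metcalfe and Montagna [10] introduced the logics **UL** and **IUL**, which lack weakening. They reduced standard completeness to the elimination of the density rule of Takeuti and Titani [12] from hypersequent calculi in the style of Avron [1]. They carried out the elimination for **GUL** and left the case of **GIUL** open. Ciabattoni and Metcalfe [3] then gave a general elimination method based on substitutions. Algebraic proofs for **UL** were found by Baldi and Terui [2] and by Galatos and Horčík [5], and Metcalfe and Tsinakis [11] survey the relation between the two approaches. Jenei [8] densified the involutive chains that satisfy $t=f$.

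The following theorem, which includes the case of **GIUL**, is due to Wang [13].

**Theorem 1.1 (Main theorem).** *Let $\mathbf{GL}\in\{\mathbf{GUL},\mathbf{GIUL},\mathbf{GMTL},\mathbf{GIMTL}\}$ and $n,m\ge1$. Suppose that the variable $p$ occurs in none of $G',\Gamma_i,\Delta_i,\Pi_j,\Sigma_j$. Then the strong density rule*

$$
\frac{G_0\equiv G'\mid\{\Gamma_i,p\Rightarrow\Delta_i\}_{i=1,\dots,n}\mid\{\Pi_j\Rightarrow p,\Sigma_j\}_{j=1,\dots,m}}{\mathcal D_0(G_0)\equiv G'\mid\{\Gamma_i,\Pi_j\Rightarrow\Delta_i,\Sigma_j\}_{i=1,\dots,n;\ j=1,\dots,m}}\ (\mathcal D_0)
$$

*is admissible in $\mathbf{GL}$.*

The argument in [13] labels the occurrences of $p$ in a cut-free proof, unfolds the external contractions, and removes the resulting extra components by grafting derivations. Wang has recently given a corrected version [16] and a simplified version [15] for **GIUL**. The simplified version retains the labelled proofs and replaces grafting by a separation theorem, proved by a double induction. In [14] he embeds countable **IUL**-chains in standard ones by an algebraic construction that uses a decomposition of the chain, group fibres and completions.

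The proof below needs no cut elimination, no transformation of derivations and no structure theory of chains. Given an involutive chain $A$ and $u\in A$, we adjoin a letter $p$ for an element just below $u$ and a letter $q$ for its negation. Two replacement rules decide which monomials $xp^mq^n$ lie below $f$ (Section 4). The only real issue is whether the resulting order is linear, and a short calculation settles it (Section 5). The non-involutive cases reduce to the involutive one, and weakening needs no separate treatment (Section 6).

Several ingredients are borrowed.

- Filling a gap by a Galois closure over a polynomial extension is the method of [2, 5]. Replacing $p$ by an old element echoes [3].
- Phase spaces are due to Girard [7].
- The doubling in Lemma 6.2 is a version of a construction of Galatos and Raftery [6].
- We count each pair $pq$ as one factor $f$. This was suggested by the copies of $t$ in Wang's generalized density rule [13, Definition 5.4]. The cancellation of one $f$ in Lemma 5.2 corresponds to the cut on $t$ in [13, Lemma 5.6].

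The new ingredients are the replacement rule (Q) and the linearity proof that it makes possible. No result of [13–16] is used.

## 2. Preliminaries

Formulas are built from variables with $\odot,\to,\wedge,\vee$ and the constants $t,f,\bot,\top$. We write $\neg\varphi$ for $\varphi\to f$. A sequent $\Gamma\Rightarrow\Delta$ is a pair of finite multisets of formulas. A hypersequent is a finite multiset of sequents, called its components.

**Definition 2.1** ([10]). The calculus **GIUL** has the initial sequents

$$
\varphi\Rightarrow\varphi,\qquad \Gamma\Rightarrow\top,\Delta,\qquad \Gamma,\bot\Rightarrow\Delta,\qquad \Rightarrow t,\qquad f\Rightarrow{},
$$

the external rules $G\,/\,G\mid S$ and $G\mid S\mid S\,/\,G\mid S$, and the rules below. Each premise may carry a side hypersequent, which is copied to the conclusion.

$$
\frac{\Gamma_1,\Pi_1\Rightarrow\Sigma_1,\Delta_1\qquad\Gamma_2,\Pi_2\Rightarrow\Sigma_2,\Delta_2}{\Gamma_1,\Gamma_2\Rightarrow\Delta_1,\Delta_2\mid\Pi_1,\Pi_2\Rightarrow\Sigma_1,\Sigma_2}(COM)
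\qquad
\frac{\Gamma_1,\varphi\Rightarrow\Delta_1\qquad\Gamma_2\Rightarrow\varphi,\Delta_2}{\Gamma_1,\Gamma_2\Rightarrow\Delta_1,\Delta_2}(CUT)
$$

$$
\frac{\Gamma\Rightarrow\Delta}{\Gamma,t\Rightarrow\Delta}\qquad
\frac{\Gamma\Rightarrow\Delta}{\Gamma\Rightarrow f,\Delta}\qquad
\frac{\Gamma,\varphi,\psi\Rightarrow\Delta}{\Gamma,\varphi\odot\psi\Rightarrow\Delta}\qquad
\frac{\Gamma,\varphi\Rightarrow\psi,\Delta}{\Gamma\Rightarrow\varphi\to\psi,\Delta}
$$

$$
\frac{\Gamma_1\Rightarrow\varphi,\Delta_1\qquad\Gamma_2\Rightarrow\psi,\Delta_2}{\Gamma_1,\Gamma_2\Rightarrow\varphi\odot\psi,\Delta_1,\Delta_2}\qquad
\frac{\Gamma_1\Rightarrow\varphi,\Delta_1\qquad\Gamma_2,\psi\Rightarrow\Delta_2}{\Gamma_1,\Gamma_2,\varphi\to\psi\Rightarrow\Delta_1,\Delta_2}
$$

$$
\frac{\Gamma,\varphi_i\Rightarrow\Delta}{\Gamma,\varphi_1\wedge\varphi_2\Rightarrow\Delta}\qquad
\frac{\Gamma\Rightarrow\varphi_i,\Delta}{\Gamma\Rightarrow\varphi_1\vee\varphi_2,\Delta}\qquad
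\frac{\Gamma\Rightarrow\varphi,\Delta\qquad\Gamma\Rightarrow\psi,\Delta}{\Gamma\Rightarrow\varphi\wedge\psi,\Delta}\qquad
\frac{\Gamma,\varphi\Rightarrow\Delta\qquad\Gamma,\psi\Rightarrow\Delta}{\Gamma,\varphi\vee\psi\Rightarrow\Delta}
$$

The calculus **GIMTL** also has weakening on the left and on the right. The calculi **GUL** and **GMTL** are the restrictions of **GIUL** and **GIMTL** to sequents with at most one formula on the right. For these two, the $\Sigma_j$ in Theorem 1.1 are therefore empty.

A rule is *admissible* if its conclusion is derivable whenever its premises are. The *density rule* $(D)$ is the case $n=m=1$ of $(\mathcal D_0)$.

**Definition 2.2.** A *residuated chain* is a linearly ordered set with a commutative monoid structure $(\cdot,t)$ and an operation $\to$ such that $xy\le z$ iff $x\le y\to z$. An *involutive chain* is a residuated chain with an element $f$ such that $\neg x:=x\to f$ satisfies $\neg\neg x=x$.

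A ***UL**-chain* is a residuated chain with a designated element $f$, a least element $\bot$ and a greatest element $\top$. It is an ***IUL**-chain* if it is involutive, an ***MTL**-chain* if $t=\top$ and $f=\bot$, and an ***IMTL**-chain* if both conditions hold.

Multiplication in a residuated chain is monotone, and $\to$ is antitone in its first argument and monotone in its second. In an involutive chain,

$$
x\le y\iff x\cdot\neg y\le f,\qquad \neg f=t,\qquad x\to y=\neg(x\cdot\neg y).
$$

From now on **L** is one of the four logics and **GL** is its calculus.

**Definition 2.3.** Let $v$ be a valuation in an **L**-chain. Let $v_l(\Gamma)$ be the product of the values of the members of $\Gamma$, the empty product being $t$. Put $v_r(\varnothing)=f$ and $v_r(\varphi)=v(\varphi)$. In the involutive cases put, more generally, $v_r(\Delta)=\neg\prod_{\varphi\in\Delta}\neg v(\varphi)$.

The sequent $\Gamma\Rightarrow\Delta$ is *true* under $v$ if $v_l(\Gamma)\le v_r(\Delta)$. A hypersequent is true if at least one of its components is true.

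The main theorem uses two published results, Lemmas 2.4 and 2.6. Neither involves density.

**Lemma 2.4** ([10]; see also A.1). *A hypersequent is derivable in **GL** iff it is true under every valuation in every **L**-chain.*

**Definition 2.5.** A *phase space* is a commutative monoid $M$ together with a subset $K\subseteq M$.

**Lemma 2.6** ([7]). *Let $(M,K)$ be a phase space. For $U\subseteq M$ put*

$$U^*=\{Y\in M: XY\in K\text{ for all }X\in U\}.$$

*The sets $U$ with $U=U^{**}$, called facts, form an involutive commutative residuated lattice under inclusion. The product of $U$ and $V$ is $(UV)^{**}$, the unit is $\{1\}^{**}$, the element $f$ is $K$, and $\neg U=U^*$. Moreover $(U^{**}V^{**})^{**}=(UV)^{**}$ for all $U,V\subseteq M$.*

## 3. Proof of the main theorem: Two computational examples

This section explains the construction. The later proofs do not depend on it.

A countermodel to $\mathcal D_0(G_0)$ yields two elements $a<u$ of a chain $A$, and any element strictly between them will refute $G_0$. So we want a new element $p$ just below $u$, together with $q=\neg p$.

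Two inequalities are clear: $p\le u$ and $pq\le f$. We also want $p$ to be so close to $u$ that $zu^{k+1}>f$ implies $zp^{k+1}>f$, for all $z\in A$ and $k\ge0$. In a chain, the last inequality says that $q<zp^k$.

We therefore declare a monomial $xp^mq^n$ to lie below $f$ exactly when these three upper estimates force it to.

**Example 3.1.** Let $A$ be the ordered group $\mathbb Z$, with $t=f=u=0$. The estimates are $p\le0$, $pq\le0$, and $q\le zp^k$ for $z\ge1$.

If $m\ge n$, then $xp^mq^n$ lies below $f$ iff $x\le0$. If $m<n$, at least one $q$ has to be estimated by some $zp^k$. One such estimate is enough, with $z=1$ and $k=n-m-1$, so the condition becomes $x+1\le0$.

In both cases the condition is $(x,n-m)\le(0,0)$ in the lexicographic order. Thus $p$ behaves as the infinitesimal $(0,-1)$.

**Example 3.2.** Let $A$ be the Boolean algebra $\{0,1\}$, with $u=t=1$ and $f=0$. The estimates are $p\le1$, $pq\le0$, and $q\le p^k$ for all $k\ge0$.

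The only monomials not forced below $0$ are $q$ and the powers $p^m$ with $m\ge0$. We obtain the four-element chain $0<q<p<1$, with $p^2=p$ and $pq=q^2=0$.

The new element is invertible in the first example and idempotent in the second. The construction does not have to distinguish between such cases.

## 4. Construction of the phase space

In Sections 4 and 5, $A$ is an involutive chain and $u\in A$.

**Construction 4.1.** Let $M=A\times\mathbb N\times\mathbb N$ be the commutative monoid of monomials $xp^mq^n$, where $p$ and $q$ are new letters. We identify $x\in A$ with $xp^0q^0$. A *replacement* in a monomial is one of the following operations.

**(P)** Replace one factor $p$ by $u$.

**(Q)** Replace one factor $q$ by $zp^k$, where $z\in A$, $k\ge0$ and $zu^{k+1}>f$.

Write $X\rightsquigarrow Y$ if $Y$ is obtained from $X$ by zero or more replacements. Define

$$
K_0=\{x(pq)^n: x\in A,\ n\ge0,\ xf^n\le f\},\qquad
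K=\{X\in M: X\rightsquigarrow Y\text{ for some }Y\in K_0\}.
$$

If $X\rightsquigarrow Y$ and $Y\in K$, then $X\in K$. Each replacement acts on a single letter, and a letter of a product belongs to one of its factors. Hence

$$
XY\rightsquigarrow Z\iff Z=X'Y'\ \text{ for some }X',Y'\text{ with }X\rightsquigarrow X'\text{ and }Y\rightsquigarrow Y'.\tag{4.1}
$$

**Lemma 4.2.** *Let $x,a\in A$ and $X,Y\in M$.*

(i) *$x\in K$ iff $x\le f$.*

(ii) *$pq\in K$ and $uq\notin K$. If $a<u$, then $p\cdot\neg a\notin K$.*

(iii) *If $Xx\in K$ and $Y\cdot\neg x\in K$, then $XY\in K$.*

*Proof.* (i) No replacement applies to an element of $A$.

(ii) Clearly $pq\in K_0$. The only elements of $A$ obtainable from $uq$ are of the form $zu^{k+1}>f$. The only one obtainable from $p\cdot\neg a$ is $u\cdot\neg a$, which exceeds $f$ when $a<u$. Every other monomial obtainable from either of them contains exactly one of the two letters, so it is not in $K_0$.

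(iii) By (4.1), $X\rightsquigarrow y(pq)^m$ and $Y\rightsquigarrow z(pq)^n$, where $xyf^m\le f$ and $\neg x\cdot zf^n\le f$. Thus $yf^m\le\neg x$ and $zf^n\le x$. It follows that $XY\rightsquigarrow yz(pq)^{m+n}$ and $yzf^{m+n}\le\neg x\cdot x\le f$. ∎

## 5. The communication property

This section shows that $K$ satisfies the semantic form of $(COM)$. The first lemma says that a product with one factor $f$ to spare has a factor in $K$.

**Lemma 5.1.** *Let $S,T\in M$ and $ST=e(pq)^N$, where $e\in A$, $N\ge1$ and $ef^{N-1}\le f$. Then $S\in K$ or $T\in K$.*

*Proof.* After interchanging $S$ and $T$ if necessary, we can write

$$
S=xp^{m+k}q^m,\qquad T=yp^nq^{n+k},\qquad xy=e,\qquad m+n+k=N,
$$

with $k\ge0$. If $k=0$, we can also arrange that $n\ge1$.

Put $z=xf^m$. By (P), $S\rightsquigarrow xu^k(pq)^m$, so $S\in K$ if $zu^k\le f$. Assume therefore that $zu^k>f$. Note that

$$
yzf^{n+k-1}=ef^{N-1}\le f.\tag{5.1}
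$$

If $k\ge1$, then (Q) allows us to replace one $q$ in $T$ by $zp^{k-1}$. The result is $yz(pq)^{n+k-1}$, which is in $K_0$ by (5.1).

If $k=0$, then $z>f$ and $T=y(pq)^n$. By (5.1), $yf^n\le yzf^{n-1}\le f$, so $T\in K_0$. ∎

**Lemma 5.2.** *If $XW\in K$ and $YZ\in K$, then $XZ\in K$ or $YW\in K$.*

*Proof.* By (4.1), we can perform replacements in $X,W,Y,Z$ separately so that $XW$ and $YZ$ become members of $K_0$. It suffices to prove the conclusion for the resulting four monomials. So assume that

$$
XW=r(pq)^i,\qquad YZ=s(pq)^j,\qquad rf^i\le f,\qquad sf^j\le f.
$$

Suppose that $i=j=0$. Then all four monomials lie in the chain $A$. If $Z\le W$, then $XZ\le XW\le f$. Otherwise $YW\le YZ\le f$.

In the remaining case we may assume by symmetry that $i\ge1$. Then $rf^{i-1}\le\neg f=t$, and hence

$$rsf^{i+j-1}\le sf^j\le f.$$

Since $(XZ)(YW)=rs(pq)^{i+j}$, Lemma 5.1 applies to $S=XZ$ and $T=YW$. ∎

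## 6. Insertion of one element

**Theorem 6.1.** *Let $A$ be an involutive chain and $u\in A$. Then $A$ embeds in an involutive chain $B$ that has an element $c$ such that $a<c<u$ for all $a\in A$ with $a<u$.*

*Proof.* Let $B$ be the algebra of facts of the phase space $(M,K)$, and write $[X]=\{X\}^{**}$.

*$B$ is a chain.* Suppose that $U$ and $V$ are facts, $X\in U\setminus V$ and $Y\in V\setminus U$. Since $X\notin V^{**}$, there is $Z\in V^*$ with $XZ\notin K$. Likewise there is $W\in U^*$ with $YW\notin K$. But $XW\in K$ and $YZ\in K$, which contradicts Lemma 5.2.

*The map $x\mapsto[x]$ embeds $A$ in $B$.* It is a monoid homomorphism by Lemma 2.6. For $x\in A$ we have

$$
[x]=\{\neg x\}^*.\tag{6.1}
$$

Indeed, $\subseteq$ holds because $x\cdot\neg x\in K$, and $\supseteq$ is Lemma 4.2(iii). By (6.1),

$$[\neg x]=\{x\}^*=[x]^*\qquad\text{and}\qquad[f]=\{t\}^*=K.$$

So $\neg$ and $f$ are preserved, and therefore so is $\to$. By (6.1) again, for $X\in M$ and $y\in A$,

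$$
[X]\subseteq[y]\iff X\in[y]\iff X\cdot\neg y\in K.\tag{6.2}
$$

For $X=x\in A$, the last condition is equivalent to $x\le y$ by Lemma 4.2(i). Thus the map is an order embedding.

*The element $c=[p]$ is as required.* We use Lemma 4.2(ii). If $a<u$, then $p\cdot\neg a\notin K$, so $[p]\not\subseteq[a]$ by (6.2). Also $q\in\{p\}^*$ and $uq\notin K$, so $u\notin[p]$ and hence $[u]\not\subseteq[p]$. Since $B$ is a chain, $[a]<[p]<[u]$. ∎

The next lemma makes Theorem 6.1 available for the non-involutive logics.

**Lemma 6.2** (cf. [6]). *Every residuated chain $A$ embeds, as a residuated chain, in an involutive chain.*

*Proof.* Let $\bar A=\{\bar x:x\in A\}$ be a disjoint copy of $A$ with the reverse order, and let $0$ and $\infty$ be two further new elements. Order the union by

$$0<A<\bar A<\infty.$$

Let $'$ be the order-reversing involution that exchanges $x$ with $\bar x$ and $0$ with $\infty$. Extend the multiplication of $A$ commutatively by

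$$
x\bar y=\overline{x\to y},\qquad \bar x\bar y=\infty,\qquad 0\alpha=0\ \text{ for all }\alpha,\qquad \infty\alpha=\infty\ \text{ for }\alpha\ne0.
$$

The element $t$ is still a unit. A product of three factors is $0$ if some factor is $0$. Failing that, it is $\infty$ if some factor is $\infty$ or two factors lie in $\bar A$. In the remaining cases associativity follows from that of $A$ and from $x\to(y\to z)=xy\to z$.

We claim that $\alpha\beta\le\bar t$ iff $\alpha\le\beta'$. Both conditions are symmetric in $\alpha$ and $\beta$. For $\alpha=x$ and $\beta=\bar y$, both say that $x\le y$. Both hold if one factor is $0$ or both factors lie in $A$. Both fail in all other cases.

Consequently

$$\alpha\beta\le\gamma\iff\alpha\beta\gamma'\le\bar t\iff\alpha\le(\beta\gamma')'.$$

So we have a residuated chain with $\beta\to\gamma=(\beta\gamma')'$, and this residual extends the one of $A$. Since $\beta\to\bar t=\beta'$, the chain is involutive with respect to $\bar t$. ∎

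**Lemma 6.3.** *Let $A$ be an **L**-chain and let $a<u$ in $A$. Then $A$ is a subalgebra of an **L**-chain $C$ that has an element $c$ with $a<c<u$.*

*Proof.* If **L** is **IUL** or **IMTL**, apply Theorem 6.1 to $A$. Otherwise apply it to the extension of $A$ given by Lemma 6.2. In either case we obtain a residuated chain $B$ extending $A$ and an element $c\in B$ with $a<c<u$.

Let $\bot$ and $\top$ be the bounds of $A$, and put $C=\{x\in B:\bot\le x\le\top\}$. For $x,y\in C$,

$$
\bot\cdot\bot\ \le\ xy\ \le\ \top\cdot\top,\qquad \top\to\bot\ \le\ x\to y\ \le\ \bot\to\top.
$$

The four outer terms belong to $A$, so $C$ is closed under $\cdot$ and $\to$. With the constants of $A$ it is a **UL**-chain, and it contains $c$.

When **L** requires $t=\top$ and $f=\bot$, these equations hold because they hold in $A$. When **L** requires $\neg\neg x=x$, this holds because $B$ is then involutive with respect to the $f$ of $A$. ∎

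## 7. The proof of the main theorem

*Proof of Theorem 1.1.* Suppose that $\mathcal D_0(G_0)$ is not derivable in **GL**. By Lemma 2.4, all its components are false under some valuation $v$ in an **L**-chain $A$. Put

$$
a_i=v_l(\Gamma_i)\to v_r(\Delta_i),\qquad b_j=v_l(\Pi_j)\cdot\prod_{\varphi\in\Sigma_j}\neg v(\varphi).
$$

In the single-conclusion calculi $\Sigma_j$ is empty, so $b_j=v_l(\Pi_j)$.

Consider any **L**-chain extending $A$, and change $v$ only at $p$, giving $p$ a value $c$ in that chain. This does not affect the values of the $p$-free formulas. By residuation:

- $\Gamma_i,p\Rightarrow\Delta_i$ is true iff $c\le a_i$;
- $\Pi_j\Rightarrow p,\Sigma_j$ is true iff $b_j\le c$;
- $\Gamma_i,\Pi_j\Rightarrow\Delta_i,\Sigma_j$ is true iff $b_j\le a_i$.

All sequents of the third kind are false. Hence $a:=\max_i a_i$ is strictly smaller than $u:=\min_j b_j$. By Lemma 6.3 we can choose the extension and the value $c$ so that $a<c<u$.

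Then all sequents of the first two kinds are false. The components of $G'$ remain false because they do not contain $p$. So $G_0$ is false in an **L**-chain, and by Lemma 2.4 it is not derivable in **GL**. ∎

**Theorem 7.1.** *Density elimination holds for **GUL**, **GIUL**, **GMTL** and **GIMTL**: every hypersequent derivable in **GL** with $(D)$ is derivable without it.*

*Proof.* Apply Theorem 1.1 to a topmost application of $(D)$, and use induction on the number of applications. ∎

**Theorem 7.2.** *Every countable nontrivial **L**-chain embeds in an **L**-chain on $[0,1]$. In particular, **IUL** is standard complete.*

*Proof.* If $A$ is countable in Lemma 6.3, we may replace $C$ by the countable subalgebra generated by $A$ and $c$. The union of an increasing sequence of **L**-chains is an **L**-chain. Treating all pairs $a<u$ in turn, and repeating this process $\omega$ times, we embed $A$ in a countable dense **L**-chain.

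The Dedekind–MacNeille completion of an **L**-chain is an **L**-chain extending it [10]. In the present case the completion is order-isomorphic to $[0,1]$. Finally, a formula that fails in some **L**-chain fails in a countable nontrivial subalgebra of it. ∎

## 8. Final remarks and open problems

The proof is semantic. Once a derivation of $\mathcal D_0(G_0)$ is known to exist, it can be found by enumerating derivations, but our argument gives no bound on its size. It would be interesting to extract a bound from the calculation in Section 5.

We have also not determined which further identities are preserved by the passage from $A$ to $B$ in Theorem 6.1. An answer would give density elimination for the corresponding extensions of **IUL**. The knotted axioms, treated for **UL** in [2], are a natural first case.

## Appendices

### A.1. Why is completeness for formulas enough for Lemma 2.4?

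Completeness is often quoted only for formulas: if $\varphi$ takes a value $\ge t$ under every valuation in every **L**-chain, then $\Rightarrow\varphi$ is derivable in **GL** [10]. The form for hypersequents follows from this.

Let $G$ be valid in all **L**-chains. For each component $\Gamma_i\Rightarrow\Delta_i$, let $\varphi_i$ be the formula that expresses $v_l(\Gamma_i)\to v_r(\Delta_i)$. The disjunction of the $\varphi_i$ is valid, so $\Rightarrow\bigvee_i\varphi_i$ is derivable.

From $(COM)$ and the left rule for $\vee$ we obtain $\varphi\vee\psi\Rightarrow\varphi\mid\varphi\vee\psi\Rightarrow\psi$. Cuts and external contractions therefore give the hypersequent whose components are the sequents $\Rightarrow\varphi_i$. The logical rules derive each $\Gamma_i,\varphi_i\Rightarrow\Delta_i$, and one more cut for each component yields $G$.

### A.2. Why does (Q) allow powers of $p$?

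Suppose that $q$ could be replaced only by elements of $A$. In Example 3.1 take

$$X=(-1)q^2,\qquad W=(1)p^2,\qquad Y=Z=t,$$

where the coefficients are integers under addition. Then $XW=(pq)^2$ and $YZ=t$ would lie in $K$.

However, $YW=(1)p^2$ would not lie in $K$. Nor would $XZ=(-1)q^2$, because each of its two letters would add at least $1$ to the coefficient. So Lemma 5.2 would fail. With (Q) as stated, the replacement of one $q$ by $(1)p$ gives $XZ\rightsquigarrow pq\in K_0$.
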